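\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\head}[1]{\par\vspace{0.4truecm}\noindent{\bf #1}\ }
\newcommand{\pf}[1]{\par\vspace{0.3truecm}\noindent{\it #1.}\ }
\newcommand{\eop}{\hfill q.e.d.\par\vspace{0.3truecm}}
\newcommand{\gap}{\par\vspace{0.3truecm}}
\begin{document}

\title{{\bf A short proof of the collapse theorems\\
for the mean curvature flow\\ of equifocal submanifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of Koike's theorems on the mean curvature
flow of an equifocal submanifold in a symmetric space of compact type: every
focal submanifold is the finite-time limit of such a flow, and the singularity
is of type I. The proof applies the inequality $a'\geq a^2$ twice. Along normal
geodesics it bounds the shape operators by the mean curvature, and along the
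flow it bounds the mean curvature by the remaining time. No assumption on
irreducibility, codimension or the collapsing fibres is needed.
\end{abstract}

\section{Introduction}
A family $f_t:L\to N$ ($0\leq t<T$) of immersions of a compact manifold into a
Riemannian manifold is a mean curvature flow if $\partial f_t/\partial t$ is
the trace of the second fundamental form of $f_t$. The flow is determined by
$f_0$. Write $L_t:=f_t(L)$, and let $\kappa(L_t)$ be the maximum of the
operator norms $\Vert A_\nu\Vert$ of its shape operators over all unit normal
vectors $\nu$. A flow with finite maximal time $T$ has type I singularity if
$(T-t)\kappa(L_t)^2$ is bounded. The subject of this paper begins with a result
of Liu-Terng.

\head{Fact 1 ([LT]).}{\sl Under the mean curvature flow, a compact
isoparametric submanifold of a Euclidean space collapses onto a focal
submanifold in finite time, with type I singularity when the collapsing fibres
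are spheres. Each focal submanifold is reached in this way from some parallel
submanifold.}
\gap

In a symmetric space $N=G/K$ of compact type, the corresponding objects are the
equifocal submanifolds of Terng-Thorbergsson [TT]. These are the compact
connected submanifolds $M$ such that

\vspace{0.2truecm}
(i) the normal bundle is spanned by globally defined parallel fields,

(ii) each $\Sigma_x:=\exp(T_x^\perp M)$, called a section, is flat and totally
geodesic,

(iii) the focal radii in the direction of a parallel normal field are constant
on $M$.
\vspace{0.2truecm}

\noindent
For a parallel normal field $w$, put $\eta_w(x):=\exp(w_x)$ and
$M_w:=\eta_w(M)$. One calls $M_w$ parallel or focal according as its dimension
is equal to or less than $\dim M$. These submanifolds are parametrized by a
convex polytope $P$, the closed fundamental domain of the Coxeter group of $M$.
The focal ones correspond to $\partial P$. The strata of $P$ are the relative
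interiors of its faces, and the submanifolds through a subset of $P$ are the
$M_w$ with $w$ in that subset. We prove the following two theorems.

\head{Theorem A.}{\sl Suppose that $M$ is equifocal in a symmetric space of
compact type.

{\rm(i)} Every focal submanifold of $M$ is the limit, in finite time, of the
mean curvature flow of some parallel submanifold of $M$.

{\rm(ii)} The mean curvature flow of any non-minimal parallel submanifold of
$M$ converges to a focal submanifold in finite time and has type I singularity.}

\head{Theorem B.}{\sl For the same $M$, take a stratum
$\sigma\subset\partial P$ with $\dim\sigma>0$.

{\rm(i)} Every focal submanifold through $\partial\sigma$ is the limit, in
finite time, of the mean curvature flow of some focal submanifold through
$\sigma$.

{\rm(ii)} The mean curvature flow of any non-minimal focal submanifold through
$\sigma$ converges to one through $\partial\sigma$ in finite time and has
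type I singularity.}
\gap

Since minimal submanifolds do not move, these statements contain Theorems A and
B of Koike [Koi1]. There the type I property is obtained when $M$ is
irreducible, ${\rm codim}\,M>1$ and the collapsing fibres are spheres. Koike
lifts the flow to a Hilbert space and sums the principal curvatures of the
lift. He reads off (i) from the behaviour of the resulting vector field near
the walls of $P$. To bring the type I estimate back to $G/K$, he uses Christ's
homogeneity theorem, Kollross' classification of hyperpolar actions and the
curvature-adaptedness of the orbits of Hermann actions. The finite-time
collapse of non-minimal initial data was added in [Koi2]. The extra hypotheses
for the type I property were removed by Alexandrino-Radeschi.

\head{Fact 2 ([AR]).}{\sl Consider a singular Riemannian foliation of a compact
manifold, with compact leaves and basic mean curvature. If the mean curvature
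flow of a leaf has finite maximal time, then it converges to a leaf of smaller
dimension and has type I singularity.}
\gap

The proof of Fact 2, also in its revised form [ACG], is a local analysis near
the limit leaf. It keeps the flow at a distance of order $\sqrt{T-t}$ from the
singular strata, compares that distance with the focal distance, and compares
the shape operators with those of an auxiliary flat or Sasaki metric. Fact 2
does not say which leaves occur as limits.

We use neither fact, and our type I estimate needs no analysis near the limit.
On each stratum, the flow is that of a vector field $X$ which represents the
mean curvature. With $n:=\dim M$, the Riccati equation gives
$$\kappa(M_w)\leq{\rm const}\cdot(1+|X_w|),\qquad
\frac{d}{dt}|X|^2\geq\frac2n|X|^4.$$
The second inequality implies $|X|^2\leq n/(2(T-t))$. Together with the first,
this proves (ii). The same bound lets us run the flow backwards from any
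boundary point, which proves (i). The argument relies on flat sections and
non-negative curvature, so it does not give Fact 2 in general. The only results
on equifocal submanifolds that we quote are the structure theorems of [TT] and
[HLO] listed in 2.2. They do not concern the flow, and they are also the
starting point of [Koi1].

Several ingredients have earlier sources. The description of the mean curvature
as the gradient of $-\log({\rm volume})$ is used for orbits in [Pa]. Convexity
of this potential appears in [Koi2], and Liu-Radeschi [LR] use Riccati
comparison to show that the flows are ancient. Starting the descent flow of a
convex function at a boundary point of its domain is a classical device (see
[Br]). That the mean curvature of a singular leaf is basic and tangent to its
stratum is stated in [AR], following [Pa] and [R]; we include a proof for our
case. To our knowledge, the new point is the global bound of $\kappa$ by $|X|$
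(Lemma 3.2), which replaces both the classification in [Koi1] and the local
analysis in [AR].

In [Koi1], the type I condition is written as
$\lim_{t\to T}(T-t)\kappa(L_t)^2<\infty$. To cover this wording too, we show in
the last section that the limit always exists. That section is not needed for
the usual definition given above.

\section{Preliminaries}
This section fixes the notation and states the results that we quote.
Throughout, $M$ is an $n$-dimensional equifocal submanifold of $N=G/K$. We
write $V$ for the Euclidean space of its parallel normal fields, which is
identified with $T^\perp_{x_0}M$ for a fixed $x_0\in M$. Recall that $N$ has
non-negative sectional curvature.

\head{2.1. Passing to the universal covering}
The universal covering of $N$ is finite, and a component of the pull-back of
$M$ is equifocal. Its parallel and focal submanifolds project onto those of
$M$, regarded as immersed submanifolds. The projection preserves shape
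operators and mean curvature flows. So we assume from now on that $N$ is simply
connected.

\head{2.2. Parallel and focal submanifolds}
Statements (a)--(c) below belong to the structure theory of [TT] (see
Theorem 1.8 there and its proof). Statement (d) is due to [HLO], where
equifocal submanifolds are shown to be isoparametric.

\vspace{0.2truecm}
(a) The $w\in V$ with $\dim M_w<n$ form a locally finite union of affine
hyperplanes, the focal hyperplanes. The component $\widetilde C$ of the
complement which contains $0$ is the interior of a compact convex polytope $P$.

(b) Each $M_w$ is an embedded submanifold, and $\eta_w:M\to M_w$ is a fibration
with connected fibres. Each focal hyperplane has a positive multiplicity, and
$n-\dim M_w$ is the sum of the multiplicities of those containing $w$. For
$w\in\widetilde C$, the map $\eta_w$ is a diffeomorphism onto $M_w$, and $M_w$
is equifocal.

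(c) The $M_w$ with $w\in P$ are mutually disjoint, cover $N$, and exhaust the
parallel and focal submanifolds of $M$.

(d) The mean curvature vector of an equifocal submanifold is a parallel normal
field.
\vspace{0.2truecm}

\noindent
We count $\widetilde C$ among the strata of $P$. For a stratum $\sigma$, let
$T\sigma\subset V$ be its tangent space and put
$\partial\sigma:=\overline\sigma\setminus\sigma$. A focal hyperplane which
meets $\sigma$ contains it, and the intersection of all these hyperplanes is
the affine hull of $\sigma$. Hence (b) has the following consequence.

\vspace{0.2truecm}
(e) $\dim M_w$ has a constant value $k$ on $\sigma$. It is less than $k$ on
$\partial\sigma$. It is greater than $k$ at all points of $V\setminus\sigma$
sufficiently close to a given point of $\sigma$.

\head{2.3. Jacobi fields along the sections}
For $x\in M$, the map $w\mapsto\eta_w(x)$ is a totally geodesic isometric
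immersion of $V$ onto $\Sigma_x$. For $v\in V$ and $e\in T_xM$, set
$$\widehat v=\widehat v(x,w):=\frac{d}{ds}\Big|_{s=0}\eta_{w+sv}(x),\qquad
Y_e=Y_e(w):=d\eta_w(e).$$
Along each geodesic $s\mapsto\eta_{w+sv}(x)$, the field $Y_e$ is a Jacobi field
with covariant derivative $Y_e'=\nabla_e\widehat v$. At $w=0$, both $Y_e=e$ and
$Y_e'=-A_ve$ are perpendicular to $\Sigma_x$. As $\Sigma_x$ is totally
geodesic, $Y_e$ is perpendicular to it for every $w$, and hence so is $Y'_e$.
In particular $\widehat v$ is normal to $M_w$, and the shape operator of $M_w$
satisfies
$$\langle A_{\widehat v}Y_e,Y_e\rangle=-\langle Y_e',Y_e\rangle
\qquad(v,w\in V).\leqno{(2.1)}$$

\head{2.4. A differential inequality}
For a real function $a$ on $[t,T)$, where $T\leq\infty$, we have
$$a'\geq a^2\quad\Longrightarrow\quad a(t)\leq\frac1{T-t}.\leqno{(2.2)}$$
Indeed, if $a(t)>0$, then $1/a$ stays positive on $[t,T)$ and has derivative at
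most $-1$.

\section{Proofs of Theorems A and B}
Both theorems come from one argument. It applies to any stratum $\sigma$ of
positive dimension such that the following conditions hold for all
$w\in\sigma$.

\vspace{0.2truecm}
(S1) Every normal vector of $M_w$ equals $\widehat v(x,w)$ for some $x\in M$
and $v\in V$.

(S2) The fibres of $\eta_w$ do not depend on $w\in\sigma$. For $v\in T\sigma$,
the field $\widehat v$ descends to a parallel normal field of $M_w$.

(S3) The mean curvature vector of $M_w$ is $\widehat{X_w}$ for some
$X_w\in T\sigma$.
\vspace{0.2truecm}

\noindent
For $\sigma=\widetilde C$, the vectors $\widehat v(x,w)$ fill the normal space
by dimension, so these conditions are immediate from 2.3, (b) and (d). For the
other strata we check them in the proof of Theorem B.

Let $\sigma$ satisfy (S1)--(S3), and let $k$ be as in (e). Along a segment
$w+sv$ in $\sigma$, we have $Y_e'=-A_{\widehat v}Y_e$ by (S2). So the tangent
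spaces of the $M_{w+sv}$ are parallel along $s\mapsto\eta_{w+sv}(x)$, and the
Jacobi equation becomes the Riccati equation
$$A_{\widehat v}'=A_{\widehat v}^2+R(\cdot,\widehat v)\widehat v
\ \geq\ A_{\widehat v}^2.\leqno{(3.1)}$$

\head{Lemma 3.1.}{\sl The vector field $X$ is the gradient of a smooth convex
function on $\sigma$, and
$$\langle dX(v),v\rangle\geq\frac1n\langle X,v\rangle^2\qquad(v\in T\sigma).
\leqno{(3.2)}$$
For every $c$, the set $\{w\in\sigma\,:\,|X_w|\leq c\}$ is compact.}

\pf{Proof} Let $e_1,\dots,e_k$ span a complement in $T_{x_0}M$ to the common
kernel of the $d\eta_w$ ($w\in\sigma$), and set
$J:=|Y_{e_1}\wedge\dots\wedge Y_{e_k}|$. This function is continuous on $V$,
smooth and positive on $\sigma$, and zero on $\partial\sigma$ by (e). Put
$\varphi:=-\log J$ on $\sigma$. From $Y_e'=-A_{\widehat v}Y_e$ we get
$$d\varphi(v)={\rm Tr}\,A_{\widehat v}=\langle X,v\rangle\qquad(v\in T\sigma),$$
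so $X={\rm grad}\,\varphi$. The trace of (3.1) gives
$\langle dX(v),v\rangle\geq{\rm Tr}\,A_{\widehat v}^2
\geq\frac1n({\rm Tr}\,A_{\widehat v})^2$, which is (3.2). Thus $\varphi$ is
convex, and for a fixed $w_0\in\sigma$ we have
$$\varphi(w)\leq\varphi(w_0)+|X_w|\,|w-w_0|.\leqno{(3.3)}$$
Since $\sigma$ is bounded and $\varphi\to\infty$ at $\partial\sigma$, the last
assertion follows.\eop

Let $D$ be the diameter of $P$. Choose $\rho>0$ so that $\widetilde C$ contains
the closed ball of radius $\rho$ about $0$.

\head{Lemma 3.2.}{\sl For all $w\in\sigma$, we have
$\rho\,\kappa(M_w)\leq n+D|X_w|$.}

\pf{Proof} First let $w,z\in\widetilde C$ and $v:=z-w$. The segment $w+sv$
($0\leq s\leq1$) lies in $\widetilde C$, so (3.1) holds on it. Let $E$ be a
parallel unit field along $s\mapsto\eta_{w+sv}(x)$ tangent to the $M_{w+sv}$.
Then $a:=\langle A_{\widehat v}E,E\rangle$ satisfies
$a'\geq|A_{\widehat v}E|^2\geq a^2$, so $a(0)\leq1$ by (2.2). By (2.1), this
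says
$$-\langle\nabla_e\widehat{(z-w)},Y_e(w)\rangle\leq|Y_e(w)|^2\qquad(e\in TM).$$
Both sides are continuous in $w$, so the inequality holds for all $w\in P$.

Now fix $w\in\sigma$ and $x\in M$. By (2.1) again, the symmetric operators
$$B_z:={\rm id}-A_{\widehat{z-w}}\qquad(z\in\widetilde C)$$
on $T_{\eta_w(x)}M_w$ are positive semi-definite. Their eigenvalues therefore
lie between $0$ and
$${\rm Tr}\,B_z=k-\langle X_w,z-w\rangle\leq n+D|X_w|.$$
For a unit vector $v\in V$ we have $\rho A_{\widehat v}=B_0-B_{\rho v}$, and so
$\rho\Vert A_{\widehat v}\Vert\leq n+D|X_w|$. By (S1), this covers all unit
normal vectors of $M_w$.\eop

\head{Lemma 3.3.}{\sl Let $\xi:[0,T)\to\sigma$ be an integral curve of $X$.
Then $M_{\xi(t)}$ is the mean curvature flow of $M_{\xi(0)}$. The speed
$|X_{\xi(t)}|$ is non-decreasing, and
$$|X_{\xi(t)}|^2\leq\frac{n}{2(T-t)}.\leqno{(3.4)}$$
The distance between two integral curves is also non-decreasing in $t$.}

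\pf{Proof} By (S2), the relation $f_t\circ\eta_{\xi(0)}=\eta_{\xi(t)}$ defines
diffeomorphisms $f_t:M_{\xi(0)}\to M_{\xi(t)}$. Their velocity
$\widehat{\xi'(t)}$ is the mean curvature vector by (S3). By (3.2), the
function $a:=\frac2n|X_\xi|^2$ satisfies
$$a'=\frac4n\langle dX(X),X\rangle\geq\frac4{n^2}|X|^4=a^2.$$
So $a$ is non-decreasing, and (2.2) gives (3.4). The last assertion follows
from $\langle X_w-X_z,w-z\rangle\geq0$, which holds for the gradient of any
convex function.\eop

\pf{Proof of Theorem A} Take $\sigma=\widetilde C$.

(i) By (c), the given focal submanifold is $M_p$ for some
$p\in\partial\sigma$. Fix any $T\in(0,\infty)$ and points $w_j\in\sigma$
tending to $p$. Let $\xi_j$ be the integral curve of $X$ with $\xi_j(T)=w_j$.
For $t\leq T$ it stays in the compact set $\{|X|\leq|X_{w_j}|\}$, so it is
defined on all of $[0,T]$. By Lemma 3.3,
$$|\xi_i(t)-\xi_j(t)|\leq|w_i-w_j|\qquad(0\leq t\leq T).$$
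Hence the $\xi_j$ converge uniformly to a continuous curve
$\xi:[0,T]\to\overline\sigma$ with $\xi(T)=p$. On $[0,T-\varepsilon]$, all the
$\xi_j$ lie in the compact subset $\{|X|^2\leq n/(2\varepsilon)\}$ of $\sigma$,
by (3.4). So $\xi|_{[0,T)}$ lies in $\sigma$ and is an integral curve of $X$.
Since $\eta_{\xi(t)}\to\eta_p$ smoothly, the mean curvature flow of
$M_{\xi(0)}$ converges to $M_p$ at time $T$.

(ii) Let $w\in\sigma$ with $X_w\neq0$, and let $\xi:[0,T)\to\sigma$ be the
maximal integral curve starting at $w$. By (3.4) at $t=0$, the time $T$ is
finite. By (3.4) again, $|\xi'|$ is integrable, so $\xi(t)$ has a limit $p$ as
$t\to T$. Maximality gives $p\in\partial\sigma$. Thus the flow converges to
$M_p$, whose dimension is less than $k$, and $T$ is its maximal time. Finally,
Lemma 3.2 and (3.4) give
$$\sqrt{T-t}\ \kappa(M_{\xi(t)})\leq
\frac1\rho\Big(n\sqrt T+D\sqrt{n/2}\Big),$$
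so the singularity is of type I.\eop

\pf{Proof of Theorem B} The preceding proof applies to any stratum satisfying
(S1)--(S3). So it suffices to check these conditions for
$w\in\sigma\subset\partial P$. We use the identity
$$\eta_z(x)=\exp\big(\widehat{(z-w)}(x,w)\big)\qquad(z\in V).\leqno{(3.5)}$$

(S1) Let $\nu$ be a short normal vector of $M_w$. By (c), $\exp\nu=\eta_z(x)$
for some $z\in P$ and $x\in M$. Since the $M_z$ ($z\in P$) are disjoint and
$P\times M$ is compact, $z\to w$ as $|\nu|\to0$. The normal exponential map of
$M_w$ is injective near the zero section, so (3.5) gives
$\nu=\widehat{(z-w)}(x,w)$. Rescaling gives all normal vectors.

(S2) For $z\in\sigma$ near $w$, (3.5) shows that $\eta_w$ is $\eta_z$ followed
by the tubular projection onto $M_w$. So each fibre of $\eta_z$ lies in a fibre
of $\eta_w$. Both are compact connected manifolds of dimension $n-k$, hence
they coincide. As $\sigma$ is connected, the fibres are the same throughout
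$\sigma$. Thus, for $v\in T\sigma$, the field $\widehat v$ descends to $M_w$.
Now take a tangent vector of $M_w$ at a point $y$. For every
$x\in\eta_w^{-1}(y)$, it equals $Y_e$ for some $e\in T_xM$. The derivative of
$\widehat v$ in this direction is then $Y_e'$, which is perpendicular to
$\Sigma_x$. By (S1), this derivative is perpendicular to all of
$T_y^\perp M_w$. So $\widehat v$ is parallel.

(S3) Let $H$ be the mean curvature vector of $M_w$. Fix $x\in M$ and
$v\in\widetilde C-w$, put $y:=\eta_w(x)$, and consider the fields $Y_e$ along
$s\mapsto\eta_{w+sv}(x)$. Note that $w+sv\in\widetilde C$ for $0<s\leq1$. Let
$0\neq e\in{\rm Ker}\,d\eta_w$. At $s=0$ we have $Y_e=0$, and hence $Y_e''=0$.
The vector $Y_e'=\nabla_e\widehat v$ at $s=0$ is non-zero, because $Y_e\neq0$
at $s=1$. It is normal to $M_w$, because $\widehat v(\cdot,w)$ maps the fibre
$\eta_w^{-1}(y)$ into the fixed vector space $T_y^\perp M_w$. We can therefore
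choose a basis $e_1,\dots,e_n$ of $T_xM$, with $e_i\in{\rm Ker}\,d\eta_w$ for
$i>k$, such that the smooth fields
$$Z_i:=Y_{e_i}\quad(i\leq k),\qquad Z_i:=Y_{e_i}/s\quad(i>k)$$
are orthonormal at $s=0$. Moreover $Z_i'(0)=0$ for $i>k$. Write
$X^{\widetilde C}$ for the field $X$ of the stratum $\widetilde C$. Then (2.1)
gives
$$\langle H_y,\widehat v(x,w)\rangle
=-\frac{d}{ds}\Big|_{s=0}\log|Z_1\wedge\dots\wedge Z_n|
=\lim_{s\to+0}\Big(\langle X^{\widetilde C}_{w+sv},v\rangle+\frac{n-k}s\Big).$$
The right side does not depend on $x$, and the vectors $v\in\widetilde C-w$
span $V$. So there is one $h\in V$ such that, for every $x$, the orthogonal
projection of $H_y$ to the tangent space of $\Sigma_x$ is $\widehat h(x,w)$.
By (S1), $H_y$ is tangent to $\Sigma_x$ for some $x\in\eta_w^{-1}(y)$, so
$|H_y|=|h|$. A projection which preserves the length of a vector fixes it.
Hence $H_y=\widehat h(x,w)$ for all $x\in\eta_w^{-1}(y)$. By (3.5),
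$\eta_{w+sh}=\exp(sH)\circ\eta_w$ has rank at most $k$. So $w+sh\in\sigma$ for
small $s$ by (e), that is, $h\in T\sigma$.\eop

\section{The limit in the type I estimate}
In this section, we pass from boundedness to the existence of a limit by
rescaling the argument of Section 3. Let $\sigma$ be any stratum of positive
dimension, and let $\xi:[0,T)\to\sigma$ be an integral curve of $X$ which tends
to $p\in\partial\sigma$ as $t\to T$.

\head{Proposition 4.1.}{\sl The function $(T-t)\kappa(M_{\xi(t)})^2$ has a
finite limit as $t\to T$.}

\pf{Proof} Let $Q$ be the open convex cone in $T\sigma$ which agrees with
$\sigma-p$ near $0$. For $w\in\sigma$, split $TM$ orthogonally as
$$TM=E^0\oplus{\rm Ker}\,d\eta_p,\qquad
{\rm Ker}\,d\eta_p=E^1\oplus{\rm Ker}\,d\eta_w,$$
and let $m:=k-\dim M_p$ be the rank of $E^1$. For
$e=e^0+e^1\in E^0\oplus E^1$ and $u\in V$, put
$$Z_e(\lambda,u):=Y_{e^0}(p+\lambda u)+\lambda^{-1}Y_{e^1}(p+\lambda u).$$
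This extends smoothly to $\lambda=0$, with
$Z_e(0,u)=Y_{e^0}(p)+\nabla_{e^1}\widehat u$. The first term is tangent to
$M_p$. As in the proof of (S3), the second is normal to $M_p$, and it is
non-zero if $e^1\neq0$ and $u\in Q$. So $e\mapsto Z_e(0,u)$ is injective for
$u\in Q$. When $\lambda>0$ and $p+\lambda u\in\sigma$, (2.1) and (S1) give
$$\lambda\,\kappa(M_{p+\lambda u})=\max_{|e|=|v|=1}
\frac{|\langle\nabla_vZ_e,Z_e\rangle|}{|Z_e|^2},\leqno{(4.1)}$$
where $\nabla_v$ is the covariant derivative in the variable $u$ in the
direction $v\in V$. The right side is continuous near $\{0\}\times Q$. Set
$$\xi_\lambda(t):=\lambda^{-1}\big(\xi(T+\lambda^2t)-p\big)\qquad
(-T/\lambda^2\leq t<0).$$
By (4.1), it suffices to show that $\xi_\lambda(-1)$ converges to a point of
$Q$ as $\lambda\to+0$.

Choose the $e_i$ in Lemma 3.1 from $E^0$ and $E^1$, and put
$$J_\lambda(u):=|Z_{e_1}\wedge\dots\wedge Z_{e_k}|(\lambda,u).$$
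For $\lambda>0$ this equals $\lambda^{-m}J(p+\lambda u)$. It is continuous in
$(\lambda,u)$, and it is smooth and positive near $\{0\}\times Q$. Letting
$\lambda\to+0$, we see that $J_0=0$ on $\partial Q$ and that $-\log J_0$ is
convex on $Q$. The curve $\xi_\lambda$ is an integral curve of
$-{\rm grad}\log J_\lambda$, the gradient being taken in $T\sigma$. By (3.4),
$$|\xi_\lambda'(t)|^2\leq\frac n{2|t|},\qquad|\xi_\lambda(t)|^2\leq2n|t|.$$
So every sequence $\lambda\to+0$ has a subsequence along which $\xi_\lambda$
converges locally uniformly to a curve $\zeta:(-\infty,0)\to\overline Q$, with
$\zeta(t)\to0$ as $t\to0$. For a fixed $u_0\in Q$ and small $\lambda$, (3.3)
reads
$$-\log J_\lambda(\xi_\lambda)\leq-\log J_\lambda(u_0)
+|\xi_\lambda'|\,|\xi_\lambda-u_0|.$$
Hence $J_0(\zeta)>0$. So $\zeta$ lies in $Q$ and is an integral curve of
$-{\rm grad}\log J_0$. By convexity, the distance between two such curves is
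non-decreasing. It tends to $0$ as $t\to0$, so it vanishes. Thus $\zeta$ does
not depend on the subsequence, and $\xi_\lambda(-1)\to\zeta(-1)\in Q$.\eop

\noindent{\it Example.} Let $\sigma=\widetilde C$, and let $p$ lie in a stratum
of codimension one. Then $Q=\{\ell>0\}$ for a linear form $\ell$ of norm one.
The vector $\nabla_{e^1}\widehat u$ is linear in $u$ and vanishes on
${\rm Ker}\,\ell$. So $J_0$ is a constant multiple of $\ell^m$, and the right
side of (4.1) equals $1/\ell(u)$ at $\lambda=0$. It follows that
$\ell(\zeta(t))^2=2m|t|$, and the limit in Proposition 4.1 is $1/(2m)$. This is
the value found in [Koi1].

\vspace{1truecm}
\centerline{{\bf References}}
\vspace{0.3truecm}

{\small
\begin{list}{}{\leftmargin=1.5cm\labelwidth=1.3cm\itemsep=0pt}
\item[{[ACG]}] M. M. Alexandrino, L. F. Cavenaghi and I. Gon\c{c}alves, On mean
curvature flow of singular Riemannian foliations: non compact cases,
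arXiv:1909.04201.

\item[{[AR]}] M. M. Alexandrino and M. Radeschi, Mean curvature flow of
singular Riemannian foliations, J. Geom. Anal. {\bf 26} (2016) 2204--2220;
arXiv:1408.5433.

\item[{[Br]}] H. Brezis, Op\'erateurs maximaux monotones et semi-groupes de
contractions dans les espaces de Hilbert, North-Holland, Amsterdam, 1973.

\item[{[HLO]}] E. Heintze, X. Liu and C. Olmos, Isoparametric submanifolds and
a Chevalley-type restriction theorem, in: Integrable systems, geometry, and
topology, AMS/IP Stud. Adv. Math. {\bf 36}, Amer. Math. Soc., 2006, 151--190.

\item[{[Koi1]}] N. Koike, The mean curvature flow for equifocal submanifolds,
arXiv:0901.2432.

\item[{[Koi2]}] N. Koike, Collapse of the mean curvature flow for equifocal
submanifolds, Asian J. Math. {\bf 15} (2011) 101--128.

\item[{[LR]}] X. Liu and M. Radeschi, Polar foliations on symmetric spaces and
mean curvature flow, arXiv:2006.03945.

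\item[{[LT]}] X. Liu and C. L. Terng, The mean curvature flow for isoparametric
submanifolds, Duke Math. J. {\bf 147} (2009) 157--179.

\item[{[Pa]}] T. Pacini, Mean curvature flow, orbits, moment maps, Trans. Amer.
Math. Soc. {\bf 355} (2003) 3343--3357.

\item[{[R]}] M. Radeschi, Low dimensional singular Riemannian foliations in
spheres, Ph.D. thesis, University of Pennsylvania, 2012.

\item[{[TT]}] C. L. Terng and G. Thorbergsson, Submanifold geometry in
symmetric spaces, J. Differential Geometry {\bf 42} (1995) 665--718.
\end{list}
}

\end{document}
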